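# A short proof of the Pask–Rennie–Sims theorem on gauge spectral triples of $k$-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pask, Rennie and Sims constructed a smooth, local, $(k,\infty)$-summable semifinite spectral triple for a $k$-graph algebra with a faithful trace. We give a short, self-contained proof of their theorem. The main point is that an explicit sum over paths is a trace on a von Neumann algebra, and we deduce this by applying Parseval's identity twice. The rest is lattice-point counting and Fourier series. The proof also gives a Weyl law, and hence the Dixmier trace, at the vertices excluded from the original formula.

## 1. Introduction

Our subject is the main theorem of [PRS], Theorem 6.10 in the arXiv numbering. It is stated in Section 2. The results of [PRS] on graph traces and on the index pairing are neither used nor reproved.

### Previous proofs

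The case $k=1$ is due to Pask and Rennie [PR]. For general $k$, the proof in [PRS] constructs a Hilbert $C^*$-module and a regular self-adjoint operator on it, and then transfers these to a Hilbert space. It obtains the smooth algebra from a completion lemma of Rennie [R]. For the trace property, which it calls "important, but technical", it refers to an adaptation of [PR, Proposition 5.11].

Later work treats more general algebras and takes the trace from general theory.

- Wahl [W] treats compact Lie groups $G$ using crossed products and Hilbert algebras, and obtains $p$-summability for $p>\dim G$. Her von Neumann algebra is identified with that of [PRS] for saturated actions.
- Carey, Neshveyev, Nest and Rennie [CNNR] treat circle actions. Carey, Gayral, Rennie and Sukochev [CGRS] construct smoothly summable triples for torus actions. See also [GRU, Theorem 2.12].

The second route is the shortest I know in the literature. There the trace is a dual trace, defined by spatial derivatives, or an induced trace in the sense of Laca and Neshveyev [LN]. The direct proof of [LN, Theorem 1.1] concerns a bounded trace and the $C^*$-algebra of adjointable operators. To reach the present theorem from it, one must still allow unbounded traces, pass to the von Neumann algebra, identify the result with the sum over paths, and compute the asymptotics at the critical exponent.

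### What is new

The proof below is simpler in three ways.

1. **No trace is induced or extended.** A three-line duality argument (Lemma 2) applies directly to every element of the von Neumann algebra. The trace property is then an interchange of two sums of nonnegative numbers. We use no $C^*$-module completion, Hilbert algebra, spatial derivative, crossed product, or normal extension of the given trace.
2. **One formula gives all the spectral assertions.** Compactness, summability, the Dixmier trace and the failure of the trace class property all follow from formula (5).
3. **The smooth algebra is computed.** It consists of the elements with rapidly decreasing Fourier coefficients. This replaces the completion lemma and gives locality.

The proof also gives a stronger conclusion. It yields a Weyl law at every vertex, and shows that the condition on the vertex in [PRS] is necessary as well as sufficient for their formula. The remaining vertices are described as harder in [PRS] and are not treated there. I have not found this Weyl law elsewhere.

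Some ingredients are old. Lemma 1 is essentially the identity in [PRS, Lemma 5.7], for which we give a shorter proof. The case $T=1$ of Lemma 2 occurs in the proof of [LN, Theorem 1.1]. The double sum is the classical proof that $T$ and $T^*$ have the same Hilbert–Schmidt norm, with the orthonormal basis replaced by a module basis in the spirit of Pimsner and Popa [PP].

## 2. The theorem

### The algebra

Let $\Lambda$ be a locally convex, locally finite $k$-graph with no sinks. Write $v\Lambda^m$ and $\Lambda^m v$ for the paths of degree $m\in\mathbb N^k$ with range $v$ and with source $v$, respectively. Both sets are finite, and $\Lambda^m v\neq\emptyset$. The set $\Lambda^{\le m}\supset\Lambda^m$ consists of the paths of degree at most $m$ that have no proper extension, at the source end, of degree at most $m$.

We use the following basic facts about $A=C^*(\Lambda)$ from [RSY]. It is generated by partial isometries $s_\lambda$. The elements $p_v=s_v$ are nonzero, mutually orthogonal projections, and
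$$
s_\mu s_\nu=s_{\mu\nu}\ \ \text{if } s(\mu)=r(\nu),\qquad s_\lambda^*s_\lambda=p_{s(\lambda)},\qquad p_v=\sum_{\lambda\in v\Lambda^{\le m}}s_\lambda s_\lambda^*. \tag{CK}
$$
In particular, $s_\alpha^*s_{\alpha'}=0$ for distinct paths of the same degree. The span $A_c$ of the elements $s_\mu s_\nu^*$ is a dense $*$-subalgebra. The gauge action of $\mathbb T^k$ is given by $\gamma_z(s_\lambda)=z^{d(\lambda)}s_\lambda$.

For $a\in A$ and $m\in\mathbb Z^k$, let $a_m=\int_{\mathbb T^k}z^{-m}\gamma_z(a)\,dz$ be the component of degree $m$. Thus $s_\mu s_\nu^*$ has degree $d(\mu)-d(\nu)$. Put $\Phi(a)=a_0$, $F=\Phi(A)$ and $F_c=\Phi(A_c)$.

Enumerate the vertices and let $\phi_q$ be the sum of the first $q$ vertex projections, or of all of them if there are fewer. Each element of $A_c$ lies in some corner $\phi_qA\phi_q$.

Let $\tau$ be a faithful semifinite (that is, densely defined) trace on $A$. It is finite on each of these corners; see Section 3.1.

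### The triple

Let $\sigma=2^{\lfloor k/2\rfloor}$ and let $S=\mathbb C^\sigma$ have orthonormal basis $\xi_1,\dots,\xi_\sigma$. Let $c_1,\dots,c_k$ be anticommuting self-adjoint unitaries generating $\operatorname{End}S$; these are the $i\gamma^j$ of [PRS]. Put $c(n)=\sum_j n_jc_j$, so that $c(n)^2=|n|^2$.

On $X_c=S\otimes A_c$ define
$$
(\xi\otimes a\,|\,\eta\otimes b)=\langle\xi,\eta\rangle\,\Phi(a^*b),\qquad
\langle x,y\rangle=\tau\big((x|y)\big),\qquad
\Theta_{x,y}z=x\,(y|z).
$$
Let $H$ be the Hilbert space completion of $X_c$. It is the orthogonal sum of the subspaces $H_n$ of degree $n\in\mathbb Z^k$. Let $P_n$ be the projection onto $H_n$, and put
$$
D=\bigoplus_n c(n)|_{H_n},\qquad R=(1+D^2)^{-1/2},\qquad \mathcal N=\{\Theta_{x,y}:x,y\in X_c\}''.
$$
As a direct sum of bounded self-adjoint operators, $D$ is self-adjoint. It has core $X_c$, and $|D|=|n|$ on $H_n$.

The algebra $A$ acts by left multiplication. Let $\delta=[|D|,\cdot\,]$, and let $\mathcal A$ be the completion of $A_c$ in the seminorms $\|\delta^l(a)\|$ and $\|\delta^l([D,a])\|$, $l\ge0$.

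### The sum over paths

For $n\in\mathbb Z^k$ put $n^+=n\vee0$ and $n^-=(-n)\vee0$. Let $I_n$ be the set of triples $i=(h,\alpha,\beta)$ with
$$
1\le h\le\sigma,\qquad d(\alpha)=n^+,\qquad d(\beta)=n^-,\qquad s(\alpha)=s(\beta).
$$
Let $I=\bigsqcup_nI_n$, and define
$$
x_i=|\Lambda^{n^-}s(\alpha)|^{-1/2}\,\xi_h\otimes s_\alpha s_\beta^*\in H_n,
\qquad
\tilde\tau(T)=\sum_{i\in I}\langle x_i,Tx_i\rangle\quad(T\in\mathcal N_+).
$$
This is [PRS, Definition 6.9] with the spinor index written out. Its normalisation is checked at the end of Section 3.3.

### Terminology

We use the standard facts about singular values for a faithful normal semifinite trace [FK]. They are given by
$$
\mu_t(T)=\inf\{\theta\ge0:\tilde\tau(1_{(\theta,\infty)}(|T|))\le t\}.
$$
The operators with $\mu_t\to0$ form the norm-closed ideal $\mathcal K_{\mathcal N}$. The ideal $\mathcal L^{(k,\infty)}\subset\mathcal K_{\mathcal N}$ contains every $T\in\mathcal N$ with $\mu_t(T)=O(t^{-1/k})$. The trace class $\mathcal L^1$ is an ideal, spanned by the positive operators of finite trace.

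A Dixmier trace $\tilde\tau_\omega(T)$ of $T\ge0$ is a generalised limit of $\frac1{\log(1+t)}\int_0^t\mu_u(T)\,du$. It therefore equals $\lim_{t\to\infty}t\mu_t(T)$ whenever this limit exists.

The following definitions are those of [PRS].

- $(\mathcal A,H,D)$ is a *semifinite spectral triple* if $\mathcal A\subset\mathcal N$, $D$ is affiliated with $\mathcal N$, and $[D,a]\in\mathcal N$ and $a(D-\zeta)^{-1}\in\mathcal K_{\mathcal N}$ for all $a\in\mathcal A$ and $\zeta\notin\mathbb R$.
- It is $QC^\infty$ if every $a$ and $[D,a]$ lies in the domain of every $\delta^l$.
- It is *even* if some self-adjoint unitary in $\mathcal N$ commutes with $\mathcal A$ and anticommutes with $D$. Otherwise it is *odd*.
- Write $\Omega(\mathcal B)$ for the algebra generated by $\mathcal B$ and $[D,\mathcal B]$. The triple is *local* if $\mathcal A$ has a dense subalgebra $\mathcal A_{\rm loc}$ with local units, containing an approximate unit $(\phi_q)$ for $\mathcal A$, such that
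$$
\Omega(\mathcal A_{\rm loc})=\bigcup_q\{b\in\Omega(\mathcal A):\phi_qb=b\phi_q=b\}. \tag{1}
$$
- It is then $(k,\infty)$-*summable* if $a(D-\zeta)^{-1}\in\mathcal L^{(k,\infty)}$ for all $a\in\mathcal A_{\rm loc}$ and $\zeta\notin\mathbb R$.

We take the $\phi_q$ defined above and $\mathcal A_{\rm loc}=\bigcup_q\phi_q\mathcal A\phi_q\supset A_c$.

Finally, put
$$
C_k=\frac{\sigma\operatorname{vol}(S^{k-1})}{k},\qquad
w_v(m)=\sum_{\alpha\in v\Lambda^m}\tau(p_{s(\alpha)}),\qquad
W_v=2^{-k}\sum_{\varepsilon\in\{0,1\}^k}\lim_{M\to\infty}w_v(M\varepsilon).
$$
The limits exist because $w_v$ is nonincreasing, as shown in Section 3.4.

**Theorem.** *Let $\Lambda$ and $\tau$ be as above.*

**(a)** *$\tilde\tau$ is a faithful normal semifinite trace on $\mathcal N$.*

**(b)** *$(\mathcal A,H,D)$ is a $QC^\infty$, local, $(k,\infty)$-summable semifinite spectral triple relative to $(\mathcal N,\tilde\tau)$. Its parity is that of $k$.*

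**(c)** *For every nonzero $a\in A$, neither $a(1+D^2)^{-1/2}$ nor $a(1+D^2)^{-k/2}$ is trace class.*

**(d)** *For every vertex $v$ and every Dixmier trace,*
$$
\tilde\tau_\omega\big(p_v(1+D^2)^{-k/2}\big)=\lim_{t\to\infty}t\,\mu_t\big(p_v(1+D^2)^{-k/2}\big)=C_kW_v .
$$
*Moreover $2^{-k}\tau(p_v)\le W_v\le\tau(p_v)$, and $W_v=\tau(p_v)$ if and only if $v\Lambda^{\le m}=v\Lambda^m$ for all $m$.*

This contains [PRS, Theorem 6.10], and does not need the standing assumptions there that $\tau$ is gauge invariant and lower semicontinuous. Three points in the original wording need comment.

- The condition $a\ne0$ is omitted there, but is clearly necessary.
- The triple is called "odd" for all $k$. For even $k$ this can only mean that the grading is ignored, and Sections 5 and 7 of [PRS] do treat that case as even.
- The subalgebra in (1) cannot in general be $A_c$ itself. For a single loop, the two sides would be the trigonometric polynomials and $C^\infty(\mathbb T)$. Using the larger algebra $\mathcal A_{\rm loc}$ only strengthens the summability assertion.

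## 3. Proof

### 3.1. Preliminaries

Given $\phi=\phi_q$, choose $b\ge0$ with $\tau(b)<\infty$ and $\|b-\phi\|\le\frac12$. Then $\phi\le2\phi b\phi$, so
$$
\tau(\phi)\le2\tau(b^{1/2}\phi b^{1/2})\le2\tau(b)<\infty.
$$
Thus $\tau$ is a bounded faithful trace on each corner $\phi_qA\phi_q$. So is $\tau\circ\Phi=\int\tau\circ\gamma_z\,dz$. The theorem involves only the values of $\tau$ on $F_c$, so we may assume that $\tau=\tau\circ\Phi$ on these corners.

On $A_c$, the norm $\|a\|_2=\tau(a^*a)^{1/2}$ satisfies
$$
\|a^*\|_2=\|a\|_2,\qquad \|ab\|_2\le\|a\|\,\|b\|_2,\qquad \|ab\|_2\le\|a\|_2\,\|b\|.
$$
So right multiplication by $f\in F_c$ is bounded on $H$, and its adjoint is right multiplication by $f^*$. Left multiplication extends to a representation of $\operatorname{End}S\otimes A$, and by continuity
$$
\|a(\xi\otimes b)\|^2=\|\xi\|^2\,\tau(b^*a^*ab)\qquad(a\in A,\ b\in A_c). \tag{2}
$$
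If $a\ne0$, then $ap_v\ne0$ for some $v$, and so $\tau(p_va^*ap_v)>0$. By (2), $A$ acts faithfully on $H$, and $F$ acts faithfully, hence isometrically, on $H_0$.

Let $K$ be the $\|\cdot\|_2$-completion of $F_c$. For $x\in X_c$, the formula $L_xf=xf$ defines a bounded operator $L_x:K\to H$. Since $\langle yf,z\rangle=\tau(f^*(y|z))$, we have $L_y^*z=(y|z)$ for $y,z\in X_c$. Hence $\Theta_{x,y}=L_xL_y^*$ is bounded.

Each $\Theta_{x,y}$ commutes with right multiplication by $F_c$. Therefore so does every element of the bicommutant $\mathcal N$.

### 3.2. Two identities

**Lemma 1 (Parseval).** *For each $n$, $\sum_{i\in I_n}\Theta_{x_i,x_i}=P_n$ strongly. Consequently*
$$
\|z\|^2=\sum_{i\in I}\|L_{x_i}^*z\|^2\qquad(z\in H). \tag{3}
$$

*Proof.* Let $z=\xi\otimes s_\mu s_\nu^*$. If $z$ has degree different from $n$, then $(x_i|z)=0$ for all $i\in I_n$.

Suppose $z$ has degree $n$. Then $s_\beta s_\alpha^*s_\mu s_\nu^*$ has degree $0$ and is fixed by $\Phi$, so
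$$
\sum_{i\in I_n}x_i(x_i|z)
=\xi\otimes\sum_{\alpha\in\Lambda^{n^+}}\ \sum_{\beta\in\Lambda^{n^-}s(\alpha)}
\frac{s_\alpha s_\beta^*s_\beta s_\alpha^*\,s_\mu s_\nu^*}{|\Lambda^{n^-}s(\alpha)|}
=\xi\otimes\sum_{\alpha\in\Lambda^{n^+}}s_\alpha s_\alpha^*s_\mu s_\nu^*=z.
$$
For the last step, note that $d(\mu)\ge n\vee 0=n^+$. So $s_\alpha s_\alpha^*s_\mu$ equals $s_\mu$ when $\alpha$ is the initial segment of $\mu$ of degree $n^+$, and is zero otherwise.

The identity therefore holds on $X_c$, with finitely many nonzero terms on each vector. The operators $\Theta_{x_i,x_i}=L_{x_i}L_{x_i}^*$ are positive, so their finite partial sums are bounded by $P_n$ and converge strongly to it. Summing over $n$ gives (3). ∎

**Lemma 2 (Duality).** *For all $T\in\mathcal N$ and $x,y\in X_c$,*
$$
\|L_y^*Tx\|=\|L_x^*T^*y\|. \tag{4}
$$

*Proof.* For $f\in F_c$,
$$
\langle f,L_y^*Tx\rangle=\langle yf,Tx\rangle=\langle y,T(xf^*)\rangle=\langle L_x^*T^*y,f^*\rangle .
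$$
Take the supremum of the absolute values over $\|f\|_2\le1$, and use $\|f^*\|_2=\|f\|_2$. ∎

Lemma 1 shows that $P_n\in\mathcal N$. It also gives $b=\sum_i\Theta_{bx_i,x_i}\in\mathcal N$ for $b\in\operatorname{End}S\otimes A_c$. Hence $\mathcal N$ contains $\operatorname{End}S\otimes A$. It contains $\operatorname{End}S$ as well, since $\phi_q\uparrow1$. Thus
$$
(D-\zeta)^{-1}=\sum_n(c(n)-\zeta)^{-1}P_n\in\mathcal N,
$$
and $D$ is affiliated with $\mathcal N$.

### 3.3. The trace: proof of (a)

As a sum of positive vector functionals, $\tilde\tau$ is a normal weight. For $T\in\mathcal N$, equations (3), (4) and (3) again give
$$
\tilde\tau(T^*T)=\sum_i\|Tx_i\|^2
=\sum_{i,j}\|L_{x_j}^*Tx_i\|^2
=\sum_{i,j}\|L_{x_i}^*T^*x_j\|^2
=\sum_j\|T^*x_j\|^2=\tilde\tau(TT^*).
$$
So $\tilde\tau$ is a trace.

If $\tilde\tau(T^*T)=0$, then $T(x_if)=(Tx_i)f=0$ for all $i\in I$ and $f\in F_c$. Hence $T=\sum_iTL_{x_i}L_{x_i}^*=0$, and $\tilde\tau$ is faithful.

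For $a\in A$ and $s(\alpha)=s(\beta)$, we have $\tau(s_\beta s_\alpha^*a^*as_\alpha s_\beta^*)=\tau(s_\alpha^*a^*as_\alpha)$, which does not depend on $\beta$. So (2) gives
$$
\sum_{i\in I_n}\|ax_i\|^2=\sigma\sum_{\alpha\in\Lambda^{n^+}}\tau(s_\alpha^*a^*as_\alpha). \tag{5}
$$
The projection $p_v$ has degree $0$, so it commutes with $P_n$. Taking $a=p_v$ yields
$$
\tilde\tau(p_vP_n)=\sigma\,w_v(n^+)<\infty. \tag{6}
$$
The projections $p_vP_n$ are mutually orthogonal and sum to $1$. Hence $\tilde\tau$ is semifinite, which proves (a).

Equations (4) and (3) also give
$$
\tilde\tau(\Theta_{y,y})=\sum_i\|L_y^*x_i\|^2=\sum_i\|L_{x_i}^*y\|^2=\|y\|^2.
$$
By polarisation $\tilde\tau(\Theta_{x,y})=\langle y,x\rangle$, which is the normalisation in [PRS, Proposition 6.11].

### 3.4. Counting: proof of (c), (d) and summability

**Proof of (c).** If $T\in\mathcal L^1$, then $\sum_i|\langle x_i,Tx_i\rangle|<\infty$, because $T$ is a linear combination of positive operators of finite trace.

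Take $T=a^*aR^k$ with $a\ne0$. For $i\in I_n$ we have $\langle x_i,Tx_i\rangle=(1+|n|^2)^{-k/2}\|ax_i\|^2\ge0$. Keep only the terms with $n\le0$, for which $n^+=0$. By (5),
$$
\sum_i\langle x_i,Tx_i\rangle\ \ge\ \sigma\Big(\sum_v\tau(p_va^*ap_v)\Big)\sum_{n\in-\mathbb N^k}(1+|n|^2)^{-k/2}=\infty .
$$
So $a^*aR^k\notin\mathcal L^1$. Since $\mathcal L^1$ is an ideal, it contains neither $aR^k$ nor $aR$.

**Proof of (d).** By (CK) and the trace property,
$$
w_v(m)=\tau\Big(\sum_{\alpha\in v\Lambda^m}s_\alpha s_\alpha^*\Big)\le\tau(p_v)=w_v(0).
$$
Since $\tau$ is faithful, equality holds exactly when $v\Lambda^{\le m}=v\Lambda^m$. Unique factorisation of paths then gives
$$
w_v(m+m')=\sum_{\alpha\in v\Lambda^m}w_{s(\alpha)}(m')\le w_v(m).
$$
So $W_v$ is well defined, and the last sentence of (d) follows. The lower bound comes from the term $\varepsilon=0$.

We claim that the mean of $w_v(n^+)$ over the lattice points with $|n|<\rho$ tends to $W_v$ as $\rho\to\infty$. Fix $M\ge1$. All but $O(M\rho^{k-1})$ of these points have $|n_j|\ge M$ for every $j$, and those points are equally divided among the $2^k$ orthants. For such a point, in the orthant where $n_j>0$ exactly when $\varepsilon_j=1$, monotonicity gives
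$$
\lim_{M'\to\infty}w_v(M'\varepsilon)\le w_v(n^+)\le w_v(M\varepsilon).
$$
Letting $\rho\to\infty$ and then $M\to\infty$ proves the claim.

Now $p_vR^k=\sum_n(1+|n|^2)^{-k/2}p_vP_n$. The number of lattice points with $|n|<\rho$ is asymptotic to $\rho^k\operatorname{vol}(S^{k-1})/k$. With $\rho=(\theta^{-2/k}-1)^{1/2}$, equation (6) and the claim give
$$
\tilde\tau\big(1_{(\theta,\infty)}(p_vR^k)\big)=\sigma\sum_{|n|<\rho}w_v(n^+)\sim\frac{C_kW_v}{\theta}\qquad(\theta\downarrow0).
$$
By the formula for $\mu_t$, this implies $\mu_t(p_vR^k)\sim C_kW_v/t$, which proves (d).

**Summability and compactness.** We have $\mu_t(p_vR)=\mu_t(p_vR^k)^{1/k}=O(t^{-1/k})$. Hence $\phi_qR\in\mathcal L^{(k,\infty)}$. For $a\in A$ and $\zeta\notin\mathbb R$,
$$
a\phi_q(D-\zeta)^{-1}=a\cdot\phi_qR\cdot(1+D^2)^{1/2}(D-\zeta)^{-1}\in\mathcal L^{(k,\infty)}, \tag{7}
$$
because the last factor is a bounded function of $D$. Since $a\phi_q\to a$ in norm, $a(D-\zeta)^{-1}\in\mathcal K_{\mathcal N}$ for every $a\in A$.

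### 3.5. Fourier series: the rest of (b)

**Smoothness.** Let $A^\infty$ be the set of $a\in A$ for which all the norms
$$
\|a\|_{(l)}=\sum_{m\in\mathbb Z^k}(1+|m|)^l\|a_m\|,\qquad l\ge0,
$$
are finite. For such $a$ we have $a=\sum_m a_m$. These weighted $\ell^1$ norms make $A^\infty$ a Fréchet $*$-algebra. The subalgebra $A_c$ is dense in it, since $A_c$ is norm dense in each degree. We show that $\mathcal A=A^\infty$.

If $b\in\operatorname{End}S\otimes A$ has degree $m$, then $bP_n=P_{n+m}b$. The algebraic sum of the $H_n$ is a core for $D$ and $|D|$, and on it
$$
\delta^l(b)=b\sum_n\big(|n+m|-|n|\big)^lP_n,\qquad [D,a_m]=c(m)a_m\quad(a\in A).
$$
In particular $\|\delta^l(b)\|\le|m|^l\|b\|$.

Now let $a\in A^\infty$ and sum over $m$. Since $D$ and $|D|$ are closed, $a$ preserves their common domain, all the following commutators exist, and
$$
[D,a]=\sum_mc(m)a_m\in\operatorname{End}S\otimes A^\infty,\qquad
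\|\delta^l(a)\|\le\|a\|_{(l)},\qquad
\|\delta^l([D,a])\|\le\|a\|_{(l+1)}. \tag{8}
$$

Conversely, $P_m\delta^l(a)P_0=|m|^la_mP_0$. Since $a_m^*a_m\in F$ and $F$ acts isometrically on $H_0$, we have $\|a_mP_0\|=\|a_m\|$. Therefore $|m|^l\|a_m\|\le\|\delta^l(a)\|$ for all $l$ and $m$, and so
$$
\|a\|_{(l)}\le\mathrm{const}\cdot\big(\|a\|+\|\delta^{l+k+1}(a)\|\big).
$$
The two families of seminorms are thus equivalent, and $\mathcal A=A^\infty$. By (8) and Sections 3.2 and 3.4, $(\mathcal A,H,D)$ is a $QC^\infty$ semifinite spectral triple.

**Locality.** Multiplication by $\phi_q$ on either side is contractive for each $\|\cdot\|_{(l)}$, and it eventually fixes each element of $A_c$. So $(\phi_q)$ is an approximate unit for $\mathcal A$, and it provides local units for the dense subalgebra $\mathcal A_{\rm loc}$.

Given a vertex $v$ and $1\le j\le k$, choose an edge $\lambda\in\Lambda^{e_j}v$. This is possible because there are no sinks. Then
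$$
s_\lambda^*[D,s_\lambda]=c_jp_v. \tag{9}
$$
Hence $c_j\phi_q\in\Omega(\mathcal A_{\rm loc})$ for all $j$ and $q$. Together with (8) and $[D,\phi_q]=0$, this gives
$$
\Omega(\mathcal A_{\rm loc})=\operatorname{End}S\otimes\mathcal A_{\rm loc},\qquad
\Omega(\mathcal A)\subset\operatorname{End}S\otimes\mathcal A.
$$
So every element of $\Omega(\mathcal A_{\rm loc})$ is fixed on both sides by some $\phi_q$. Conversely, any $b=\phi_qb\phi_q$ in $\Omega(\mathcal A)$ lies in $\operatorname{End}S\otimes\mathcal A_{\rm loc}$. This proves (1), and (7) now gives $(k,\infty)$-summability.

**Parity.** If $k$ is even, a scalar multiple of $c_1\cdots c_k\in\mathcal N$ is a grading.

If $k$ is odd, then $c_1\cdots c_k$ is central in $\operatorname{End}S$, so it is a nonzero scalar. By (9), a grading would anticommute with each $c_jp_v$, and hence with the product of these $k$ operators. That product is a nonzero multiple of $p_v$, with which a grading must commute. So no grading exists. This completes the proof of the theorem. ∎
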